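\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\C}{\mathbb{C}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\delbar}{\overline{\partial}}
\newcommand{\bz}{\overline{\zeta}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{Invariant DT-instantons on the flag manifold by counting weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article gives a short proof of Ball and Oliveira's classification of the homogeneous DT-instantons with gauge group $\SO(3)$ on $\SU(3)/T^2$, equipped with its non-integrable almost complex structure.

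A count of weights shows that the first DT-instanton equation can be solved for the Higgs field, whatever the invariant connection may be. The second equation then reduces to the Chern--Weil formula for a line subbundle, and this is why the sign of a degree decides existence.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Summary}

On a general almost Hermitian $6$-manifold the Hermitian--Yang--Mills equations are overdetermined. The DT-instanton equations remedy this by coupling the connection to a Higgs field of type $(0,3)$. They go back to Thomas \cite{Tho97} and were studied by Tanaka \cite{Tan16}, who obtained a Hitchin--Kobayashi correspondence for them on K\"ahler threefolds. Ball and Oliveira \cite{BO20} found the first irreducible solutions on a compact non-K\"ahler manifold by classifying the invariant ones on the flag manifold $\F=\SU(3)/T^2$. Related equations have also been reduced by symmetry on $\F$, see \cite{PS10} and \cite{COS26}, but we know of no other proof of this classification. The purpose of this article is to give one in which the existence and uniqueness of solutions are settled before any structure constant of $\SU(3)$ is used.

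\subsection{The equations}

Let $(X^6,g,J)$ be almost Hermitian, with fundamental form $\omega$, and let $P\to X$ be a principal bundle with compact semisimple structure group. A \emph{DT-instanton} consists of a connection $A$ on $P$ and a form $u\in\Omega^{0,3}(X,\mathfrak{g}_P^{\C})$ such that
\begin{align}
F_A^{0,2}&=\delbar_A^*u, \label{eq:DT1}\\
\Lambda F_A&=\ast[u\wedge\overline{u}]. \label{eq:DT2}
\end{align}
Here $\ast$ is $\C$-linear, $\delbar_A^*=-\ast\partial_A\ast$ and $\Lambda F_A=\ast(F_A\wedge\omega^2)$. We call $(A,u)$ \emph{irreducible} if $A$ is irreducible and $\delbar_A^*u\neq0$, and \emph{reducible} otherwise. A connection with $F_A^{0,2}=0$ and $\Lambda F_A=0$ is called pseudo-Hermitian--Yang--Mills (pHYM).

\subsection{Main results}

Let $J^{ni}$ be the non-integrable invariant almost complex structure on $\F$. The weights of $T^2$ on its $(1,0)$-forms are three roots $r_1,r_2,r_3$ with sum zero. An integral weight $r$ determines a homogeneous line bundle $L_r$ and a homogeneous $\SO(3)$-bundle $P_r$, and every homogeneous $\SO(3)$-bundle arises in this way. As $P_r\cong P_{-r}$, there is no loss in assuming throughout that
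\begin{equation}\label{eq:sign}
r\notin\{-r_1,-r_2,-r_3\}.
\end{equation}

\begin{theorem}[Ball--Oliveira]\label{thm:intro}
Equip $(\F,J^{ni})$ with any compatible $\SU(3)$-invariant metric.
\begin{itemize}
\item[(i)] The bundle $P_r$ carries an irreducible invariant DT-instanton if and only if $r$ is a root and $\deg(L_r)<0$. This DT-instanton is unique up to gauge.
\item[(ii)] The bundle $P_r$ carries a reducible invariant DT-instanton if and only if $\deg(L_r)=0$.
\end{itemize}
Thus an invariant DT-instanton on $P_r$ forces $\deg(L_r)\leq0$, and it is irreducible exactly when the inequality is strict.
\end{theorem}

The detailed version, with formulas for the solutions, is Theorem \ref{thm:main}. It covers Theorems 1 and 3 of \cite{BO20}, subject to two small corrections recorded in Remark \ref{rem:compare}.

The proof in \cite{BO20} first uses a compatible $\SU(3)$-structure to rewrite \eqref{eq:DT1} as an identity of $5$-forms involving two real Higgs fields. Every term is then expanded in a coframe, in a computation that also serves for the integrable complex structure. This gives more scalar equations than unknowns, and these are checked to be consistent.

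We use neither the rewriting nor the expansion. Our observation is that, for every invariant connection $A$ other than the canonical one,
\[
\delbar_A^*:\{\text{invariant Higgs fields}\}\longrightarrow\{\text{invariant $\mathfrak{g}_P^{\C}$-valued $(0,2)$-forms}\}
\]
is a nonzero linear map between two complex lines. So \eqref{eq:DT1} has exactly one invariant solution $u$, and one need not know $F_A$ to see this. Equation \eqref{eq:DT2} then says that $-\deg(L_r)$ is a fixed positive multiple of the squared norm of a second fundamental form. The Maurer--Cartan equation enters only at the end, to evaluate the constants and to see that $F_A^{0,2}\neq0$.

The other ingredients are known. The coframe is that of Bryant \cite{Bry06}. The description of the invariant connections is an instance of Wang's theorem \cite{Wan58} and is the same as in \cite{BO20}. The relation between degree and second fundamental form is the one behind the stability of Hermitian--Einstein bundles \cite{Kob87}. Its homogeneous form is familiar from the quiver vortex equations of \cite{AG03} and \cite{PS10}. We derive what we need of these below.

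\section{Preliminaries}

\subsection{Forms on almost Hermitian $6$-manifolds}

We orient $X$ by $\omega^3$. If $u$, $\xi$ and $b$ have types $(0,3)$, $(0,2)$ and $(1,0)$ respectively, we have the standard pointwise identities
\begin{equation}\label{eq:linear}
\ast u=iu,\qquad \ast\xi=\omega\wedge\xi,\qquad i\,b\wedge\overline{b}\wedge\omega^2=\tfrac13|b|^2\,\omega^3 .
\end{equation}

\subsection{Invariant almost Hermitian structures on $\F$}

Write the Maurer--Cartan form of $\SU(3)$ as
\begin{equation}\label{eq:MC}
\Theta=i\begin{pmatrix}\beta_1&\bz_3&\zeta_2\\ \zeta_3&\beta_2&\bz_1\\ \bz_2&\zeta_1&\beta_3\end{pmatrix},\qquad \beta_1+\beta_2+\beta_3=0.
\end{equation}
An \emph{integral weight} $r$ is an integer combination of the real $1$-forms $\beta_j$, and it defines a character $e^{ir}$ of the diagonal torus $T^2$. We say that a form on $\SU(3)$ has \emph{weight} $r$ if pulling back by right translation by $t\in T^2$ multiplies it by $e^{ir}(t)$.

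From now on $(j,k,l)$ is a cyclic permutation of $(1,2,3)$. Right translation by $t$ takes $\Theta$ to $t^{-1}\Theta t$, so $\zeta_j$ has weight $r_j=\beta_k-\beta_l$. Note that
\begin{equation}\label{eq:roots}
\text{the six roots $\pm r_j$ are distinct and nonzero, and}\quad r_1+r_2+r_3=0.
\end{equation}
The structure $J^{ni}$ is the one whose $(1,0)$-forms are spanned by $\zeta_1,\zeta_2,\zeta_3$. By \eqref{eq:roots}, the compatible invariant metrics are given by
\[
\omega=\frac i2\sum_{j=1}^3A_j^2\,\zeta_j\wedge\bz_j,\qquad A_j>0,
\]
so that $|\zeta_j|^2=2A_j^{-2}$. Up to scale, the nearly K\"ahler metric is the one with $A_1=A_2=A_3$. Again by \eqref{eq:roots}, the $(0,3)$-form
\[
\Psi=\bz_1\wedge\bz_2\wedge\bz_3
\]
descends to $\F$, while $\F$ has no nonzero invariant $1$-form. In particular $\ast d\omega^2=0$, so $\omega^2$ is closed.

\subsection{Homogeneous bundles over $\F$}

The line bundle $L_r=\SU(3)\times_{e^{ir}}\C$ has the invariant connection $ir$, with curvature $i\,dr$. Its degree and slope are
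\[
\deg(L_r)=2\pi\langle c_1(L_r)\cup[\omega^2],[\F]\rangle=-\int_{\F}dr\wedge\omega^2,\qquad \mu(L_r)=\frac{\deg(L_r)}{\int_{\F}\omega^3}.
\]
An invariant $6$-form is a constant multiple of $\omega^3$, and so
\begin{equation}\label{eq:slope}
dr\wedge\omega^2=-\mu(L_r)\,\omega^3 .
\end{equation}

A homomorphism $T^2\to\SO(3)=\SU(2)/\{\pm1\}$ has its image in a maximal torus. It is therefore conjugate to some $\lambda_r=\diag(e^{ir/2},e^{-ir/2})$, and $\lambda_{-r}$ is conjugate to $\lambda_r$. We set $P_r=\SU(3)\times_{\lambda_r}\SO(3)$. Connections and adjoint-valued forms will be pulled back to $\SU(3)$, where they become $2\times2$ matrices of forms. We shall use the elements
\[
T_1=\begin{pmatrix}i&0\\0&-i\end{pmatrix}\in\mathfrak{su}(2),\qquad E=\begin{pmatrix}0&0\\1&0\end{pmatrix}\in\mathfrak{sl}(2,\C).
\]

\section{DT-instantons on the bundles $P_r$}

\subsection{Invariant connections and Higgs fields}

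Denote by $V^{p,q}$ the space of invariant $(p,q)$-forms with values in $\mathfrak{g}_{P_r}^{\C}$.

\begin{proposition}\label{prop:count}
If $r=r_j$, then
\[
V^{1,0}=\C\,\zeta_j\otimes E,\qquad V^{0,2}=\C\,\bz_k\wedge\bz_l\otimes E,
\]
and if $r$ is not a root, then both spaces vanish. For every $r\neq0$,
\[
V^{0,0}=\C\,T_1,\qquad V^{0,3}=\C\,\Psi\otimes T_1 .
\]
\end{proposition}

\begin{proof}
An element of $V^{p,q}$ is a traceless matrix $\xi$ of $(p,q)$-forms, with constant coefficients in the $\zeta_j$ and $\bz_j$, which right translation by $t$ takes to $\lambda_r(t)^{-1}\xi\lambda_r(t)$. The last condition says that its entries have weights
\[
\begin{pmatrix}0&-r\\ r&0\end{pmatrix}.
\]
Now $1$ and $\Psi$ have weight $0$, while $\zeta_j$ and $\bz_k\wedge\bz_l$ both have weight $r_j$. By \eqref{eq:roots} and \eqref{eq:sign}, the $r_j$ are distinct and none of them equals $0$ or $-r$.
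\end{proof}

The \emph{canonical connection} on $P_r$ is $\frac12r\otimes T_1$, the reducible connection induced from $L_r$. Any invariant connection differs from it by an invariant $\mathfrak{g}_{P_r}$-valued $1$-form, and such a form is determined by its component in $V^{1,0}$. The invariant connections are therefore
\begin{equation}\label{eq:A}
A=\begin{pmatrix}\frac i2r&\overline{b}\\[2pt] -b&-\frac i2r\end{pmatrix},\qquad
b=\begin{cases}a\,\zeta_j\ \text{ with } a\in\C,&\text{if } r=r_j,\\ 0,&\text{if $r$ is not a root.}\end{cases}
\end{equation}

\subsection{Solving the two equations}

In the next two propositions $r\neq0$, the connection $A$ is as in \eqref{eq:A}, and $u=c\,\Psi\otimes T_1$, with $c\in\C$, is a general invariant Higgs field.

\begin{proposition}\label{prop:first}
If $b=0$, then \eqref{eq:DT1} holds for every $c$. If $b\neq0$, then it holds for exactly one $c$.
\end{proposition}

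\begin{proof}
Both sides of \eqref{eq:DT1} lie in $V^{0,2}$, so only their lower left entries can be nonzero. If $b=0$, then $A$ and $u$ are diagonal, and these entries vanish too.

Suppose that $b\neq0$. The lower left entry of $d_Au=du+[A\wedge u]$ is the $(1,3)$-form $-2ic\,b\wedge\Psi$. Since $\ast u=iu$, this gives
\begin{equation}\label{eq:adjoint}
\delbar_A^*u=-2c\,\ast(b\wedge\Psi)\otimes E .
\end{equation}
As $b$ has type $(1,0)$, we have $b\wedge\Psi\neq0$. Hence $\delbar_A^*:V^{0,3}\to V^{0,2}$ is a nonzero linear map between lines, and it takes the value $F_A^{0,2}$ exactly once.
\end{proof}

\begin{proposition}\label{prop:second}
Equation \eqref{eq:DT2} holds if and only if $|b|^2=-\frac32\mu(L_r)$.
\end{proposition}

\begin{proof}
We have $[u\wedge\overline{u}]=0$, because $u$ and $\overline{u}$ take values in $\C\,T_1$. Also $\Lambda F_A\in V^{0,0}=\C\,T_1$, so it vanishes exactly when its upper left entry does. The upper left entry of $F_A=dA+A\wedge A$ is $\frac i2dr+b\wedge\overline{b}$, and by \eqref{eq:linear} and \eqref{eq:slope}
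\[
\left(\tfrac i2dr+b\wedge\overline{b}\right)\wedge\omega^2=-\tfrac i2\left(\mu(L_r)+\tfrac23|b|^2\right)\omega^3.\qedhere
\]
\end{proof}

\subsection{The classification}

We can now prove the following result, which contains Theorem \ref{thm:intro}.

\begin{theorem}\label{thm:main}
For any invariant metric compatible with $J^{ni}$ we have
\begin{equation}\label{eq:mu}
\mu(L_{r_j})=\frac23\left(\frac1{A_k^2}+\frac1{A_l^2}-\frac2{A_j^2}\right),
\end{equation}
and the invariant DT-instantons $(A,u)$ on $P_r$ are exactly the following.
\begin{itemize}
\item[(a)] $\mu(L_r)=0$, the connection $A$ is the canonical one, and $u$ is any invariant Higgs field with $[u\wedge\overline{u}]=0$, which is automatic if $r\neq0$. In this case $A$ is reducible and pHYM.
\item[(b)] $r=r_j$ and $\mu(L_{r_j})<0$, that is $A_j^2(A_k^2+A_l^2)<2A_k^2A_l^2$. The connection $A$ is given by \eqref{eq:A}, with
\[
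|a|^2=1-\frac{A_j^2}{2A_k^2}-\frac{A_j^2}{2A_l^2},\qquad\text{and}\qquad u=\frac{A_j^2}{4}\,\Psi\otimes T_1 .
\]
In this case $A$ has holonomy $\SO(3)$ and $\delbar_A^*u\neq0$. All choices of the phase of $a$ give gauge equivalent solutions.
\end{itemize}
\end{theorem}

\begin{proof}
\textbf{Step 1: existence and uniqueness.} If $r=0$, then $A$ is the flat product connection and $V^{0,2}=0$. The equations reduce to $[u\wedge\overline{u}]=0$, as claimed in (a).

Let $r\neq0$ and apply Propositions \ref{prop:first} and \ref{prop:second}. A pair with $b=0$ is a solution if and only if $\mu(L_r)=0$. This holds regardless of $u$, and taking $u=0$ shows that $A$ is then pHYM. Solutions with $b\neq0$ exist if and only if $r=r_j$ for some $j$ and $\mu(L_{r_j})<0$. There is then exactly one for each $a$ on the circle
\begin{equation}\label{eq:circle}
|a|^2=-\tfrac34A_j^2\,\mu(L_{r_j}).
\end{equation}
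The constant gauge transformations $\exp(sT_1)$, $s\in\mathbb{R}$, act transitively on this circle.

\smallskip
\noindent\textbf{Step 2: the constants.} The entries of $d\Theta=-\Theta\wedge\Theta$ read
\[
d\beta_j=i\,(\zeta_l\wedge\bz_l-\zeta_k\wedge\bz_k),\qquad d\zeta_j=i\,r_j\wedge\zeta_j-i\,\bz_k\wedge\bz_l .
\]
The first gives $dr_j=i(2\zeta_j\wedge\bz_j-\zeta_k\wedge\bz_k-\zeta_l\wedge\bz_l)$. With \eqref{eq:linear} and \eqref{eq:slope} this yields \eqref{eq:mu}, and then \eqref{eq:circle} is the stated formula for $|a|^2$. The second shows that the lower left entry $-db+ir_j\wedge b$ of $F_A$ equals $ia\,\bz_k\wedge\bz_l$, so
\begin{equation}\label{eq:F02}
F_A^{0,2}=ia\,\bz_k\wedge\bz_l\otimes E .
\end{equation}
Thus $\ast F_A^{0,2}=\omega\wedge F_A^{0,2}=-\frac12A_j^2\,b\wedge\Psi\otimes E$. On the other hand, $\ast\delbar_A^*u=-2c\,b\wedge\Psi\otimes E$ by \eqref{eq:adjoint}. Hence $c=A_j^2/4$.

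\smallskip
\noindent\textbf{Step 3: irreducibility.} In case (b), equation \eqref{eq:F02} gives $\delbar_A^*u=F_A^{0,2}\neq0$. The curvature takes values in the holonomy algebra, so the complexification of this algebra contains $E$. It then also contains $-E^{t}$, the conjugate of $E$ with respect to $\mathfrak{su}(2)$. These two matrices generate $\mathfrak{sl}(2,\C)$, and so the holonomy is $\SO(3)$.
\end{proof}

\begin{remark}\label{rem:compare}
To pass to the notation of \cite{BO20}, put $\zeta_j=\eta_j+i\theta_j$, $T_2=E^t-E$ and $T_3=i(E+E^t)$, and write $u=\frac i4(\Phi_1+i\Phi_2)\overline{\Omega}$ with $\overline{\Omega}=A_1A_2A_3\Psi$. For real $a$ the solution in (b) becomes
\[
A=r_j\otimes\frac{T_1}{2}+a\,(\eta_j\otimes T_2-\theta_j\otimes T_3),\qquad\Phi_1=0,\qquad\Phi_2=-\frac{A_j}{A_kA_l}\,T_1 .
\]
Our statements differ from those of the arXiv version of \cite{BO20} in two respects. First, the value of $\Phi_2$ printed in its Theorem 3 is twice this one. The linear equations for $\phi_2$ displayed in the proof of its Proposition 7 do give the value found here. Second, the conclusion in its Theorem 1 that $r$ is a root needs the irreducibility hypothesis of its Theorem 3, since case (a) occurs for every weight of degree zero.
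\end{remark}

We also recover Corollary 1 of \cite{BO20}.

\begin{corollary}
If an invariant metric compatible with $J^{ni}$ is not a multiple of the nearly K\"ahler one, then some $P_{r_j}$ carries an irreducible invariant DT-instanton. For the nearly K\"ahler metric, the canonical connection on every $P_r$ is pHYM and all invariant DT-instantons on $P_r$ are reducible.
\end{corollary}

\begin{proof}
The slope is linear in $r$, so the three numbers $\mu(L_{r_j})$ add up to zero. Either one of them is negative, or $\mu(L_r)=0$ for all $r$. By \eqref{eq:mu}, the latter happens exactly when $A_1=A_2=A_3$.
\end{proof}

\begin{example}
Take $A_1=A_2=1$ and $A_3=x>0$, a family considered in \cite{BO20}. For $x<1$ there is an irreducible solution on $P_{r_3}$, with $|a|^2=1-x^2$. For $x>1$ there is one on each of $P_{r_1}$ and $P_{r_2}$, with $|a|^2=\frac12(1-x^{-2})$. As $x\to1$ each of these connections converges to the canonical pHYM connection on its bundle. By \eqref{eq:circle}, the same happens at every point of a wall $\mu(L_{r_j})=0$.
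\end{example}

\end{document}
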